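\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fd}{\mathfrak d}
\newcommand{\cyc}{\mathfrak S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}

\begin{document}

\title{On Hermitian manifolds with pair symmetric Bismut curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Bismut connection of a compact Hermitian manifold has parallel torsion if and only if its curvature tensor is symmetric under the interchange of pairs. This removes both Ricci conditions from the curvature characterization of Zhao and Zheng. Without compactness the statement is false, and we determine all the exceptions. Locally, a Hermitian manifold with pair symmetric Bismut curvature is the product of a manifold with parallel Bismut torsion and of explicit conformally K\"ahler factors. In the complete case each of these factors is, up to scaling, $\mathbb C^m$ with the metric $|dz|^2/(1+|z|^2)$, where $m\geq 2$.
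\end{abstract}

\subjclass[2020]{53C55 (Primary), 53C05 (Secondary)}
\keywords{Bismut connection, parallel torsion, pair symmetry, Killing form, conformally K\"ahler metric}

\maketitle

\tableofcontents

\section{Introduction}

The Riemannian curvature tensor is unchanged when its two pairs of arguments are interchanged. A metric connection with skew-symmetric torsion need not have this symmetry, but it does when the torsion is parallel. Ivanov \cite[Lemma 3.4]{Iv} showed that the symmetry holds exactly when the covariant derivative of the torsion is a $4$-form, or equivalently, when the torsion is a Killing $3$-form. This leaves the question of how far such a torsion can be from parallel.

In this article we answer the question for the Bismut (or Strominger) connection $\nabla^b$ of a Hermitian manifold $(M^n,g)$, that is, the Hermitian connection whose torsion $T^b$ is a $3$-form. All manifolds are connected, and $n$ is the complex dimension. The metric is called {\em Bismut torsion parallel}, or {\em BTP}, if $\nabla^bT^b=0$. Let $R^b$ be the curvature of $\nabla^b$, let $\chi$ be the $(1,0)$ vector field dual to Gauduchon's torsion $1$-form $\eta$, and put
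\[
\Ric(Q)_{X\overline Y}=\sum_{i}\big(R^b_{X\overline Ye_i\overline e_i}-R^b_{e_i\overline YX\overline e_i}\big),
\]
where $\{e_i\}$ is a unitary frame. Zhao and Zheng \cite[Theorem 1.1]{ZZ22}, \cite[Theorem 1.1]{ZZ24} proved that $g$ is BTP if and only if
\begin{align}
&R^b_{XYZ\overline W}=0,\label{c1}\\
&R^b_{X\overline YZ\overline W}=R^b_{Z\overline WX\overline Y},\label{c2}\\
&\nabla^b\Ric(Q)=0,\label{c3}\\
&\Ric(Q)_{\chi\overline Y}=0\label{c4}
\end{align}
for all vectors $X,Y,Z,W$ of type $(1,0)$. Since $\nabla^b$ preserves types, \eqref{c1} and \eqref{c2} together say that $R^b$ is invariant under the interchange of its two pairs of arguments. We call $g$ {\em pair symmetric} when this holds.

The theorem of Zhao and Zheng extends their earlier result \cite{ZZ19} that Bismut K\"ahler-like metrics are BTP. In a related direction, Ivanov and Stanchev \cite{IS} proved that the torsion of a compact almost Calabi--Yau with torsion $6$-manifold is parallel if the curvature is pair symmetric and the Ricci tensor vanishes. In each of these results, pair symmetry comes with a further condition on the curvature. Our first theorem says that on a compact Hermitian manifold no further condition is needed.

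\begin{theorem}\label{compact}
Let $(M^n,g)$ be a Hermitian manifold that is compact, or more generally complete and of finite volume. Then $g$ is BTP if and only if \eqref{c1} and \eqref{c2} hold.
\end{theorem}

Neither of the two remaining conditions can be omitted, even for compact manifolds; see Remark \ref{sharp}. The hypothesis on $M$ cannot be omitted either, because of the following metrics.

\begin{definition}\label{exc}
A Hermitian manifold $(N^m,g)$ with $m\geq2$ is {\em exceptional} if $g=h/\rho$, where $h$ is a K\"ahler metric and $\rho$ is a positive function such that
\[
\Hess_h\rho=\kappa h,\qquad |d\rho|_h^2-2\kappa\rho\neq0
\]
for some real constant $\kappa$.
\end{definition}

The first equation makes $|d\rho|^2_h-2\kappa\rho$ a constant, and its local solutions are classical. If $\kappa=0$, then $h$ splits off a flat factor $\mathbb C$ on which $\rho$ is an affine function. If $\kappa\neq0$, then away from the critical points of $\rho$ the metric $h$ is locally a K\"ahler cone with radial function $r$, and $\rho=a+\frac12\kappa r^2$ with $a\neq0$. The excluded value $a=0$ gives the Vaisman metrics, which are BTP by Andrada and Villacampa \cite{AV}. The basic exceptional manifold is
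\begin{equation}\label{model}
\mathbb C^m,\qquad g_m=\frac{|dz|^2}{1+|z|^2},\qquad m\geq2 .
\end{equation}

Exceptional metrics are pair symmetric and are not BTP. The main result of this article is that they are the only obstruction.

\begin{theorem}\label{local}
A Hermitian manifold $(M^n,g)$ is pair symmetric if and only if it is locally holomorphically isometric to a product
\[
M_0\times N_1\times\cdots\times N_k,\qquad k\geq0,
\]
where $M_0$ is BTP (possibly a point) and each $N_j$ is exceptional. The number $k$ and the dimensions of the factors are the same at all points, and $g$ is BTP if and only if $k=0$.
\end{theorem}

For complete metrics only the factors \eqref{model} survive.

\begin{theorem}\label{complete}
A complete Hermitian manifold is pair symmetric if and only if its universal cover is holomorphically isometric to
\[
M_0\times(\mathbb C^{m_1},c_1g_{m_1})\times\cdots\times(\mathbb C^{m_k},c_kg_{m_k}),
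\]
where $M_0$ is a complete simply connected BTP manifold, $k\geq0$, $m_j\geq2$, and the $c_j$ are positive constants.
\end{theorem}

Theorem \ref{local} also settles the role of \eqref{c3} and \eqref{c4} on an arbitrary Hermitian manifold. Either one of them may be deleted from the theorem of Zhao and Zheng, though not both, and a single scalar equation can replace the two.

\begin{corollary}\label{criteria}
Let $(M^n,g)$ be a Hermitian manifold satisfying \eqref{c1} and \eqref{c2}. Then $g$ is BTP if and only if any one of the following holds on some nonempty open set:
\begin{enumerate}
\item $\tr\Ric(Q)$ is constant, which is the case under \eqref{c3};
\item condition \eqref{c4};
\item $|T^b|$ is constant;
\item $|\eta|$ is constant, which is the case if $g$ is balanced;
\item $g$ is Gauduchon.
\end{enumerate}
Moreover, if $\nabla^bT^b$ vanishes at one point, then it vanishes everywhere.
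\end{corollary}

Our starting point is the translation of \eqref{c1} and \eqref{c2} into conditions on the Chern torsion, which we take from \cite{ZZ22}. In particular, the Chern torsion is a Lie bracket on each tangent space, a fact that has also been exploited for BTP metrics in \cite{CZ,Wa}. As with Killing forms in general (see \cite{Se}), the equations can be prolonged to a closed first order system. The main step is to show that the Hermitian endomorphism $\psi$ given by the covariant derivative of $\eta$ commutes with the bracket and with its own derivatives. Its eigenspaces then split the metric, and a sum of squares identity shows that the factor on which $\psi$ vanishes is BTP.

In \S\ref{PRE} we fix notation and treat the conformally K\"ahler examples. In \S\ref{TC} we derive the differential consequences of pair symmetry. The endomorphism $\psi$ is studied in \S\ref{PSI}, and the case $\psi=0$ in \S\ref{ZERO}. The results stated above are proved in \S\ref{SPLIT}.

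\section{Preliminaries}\label{PRE}

Write $V=T^{1,0}M$, $D=\nabla^b$ and $R=R^b$. From now on the letters $x,y,z,w,p,q$ denote vectors of type $(1,0)$, and $\{e_i\}$ is a unitary frame. We put $(x,y)=g(x,\bar y)$ and denote adjoints with respect to this Hermitian product by a star. Note that $R_{x\bar y}^*=R_{y\bar x}$, and that $(D_pE)^*=D_{\bar p}E^*$ for any field of endomorphisms $E$ of $V$.

Let $T$ be the torsion of the Chern connection $\nabla^c$, and write $T_x=T(x,\cdot)$ and $T(e_i,e_j)=\sum_kT^k_{ij}e_k$. This is the normalization of \cite{ZZ24}; the components in \cite{ZZ22} are half of ours. We have
\begin{gather}
D_xy=\nabla^c_xy-T(x,y),\qquad D_{\bar x}y=\nabla^c_{\bar x}y+T_x^*y,\label{bis}\\
T^b(x,y)=-T(x,y),\qquad T^b(x,\bar y)=\overline{T_x^*y}-T_y^*x.\label{tb}
\end{gather}
Thus $g$ is BTP if and only if $DT=0$. For a tensor $S$ and arbitrary tangent vectors $A_1,A_2,A_3$, the Ricci identity and the first Bianchi identity read
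\begin{gather}
D^2_{A_1,A_2}S-D^2_{A_2,A_1}S=R_{A_1A_2}\cdot S-D_{T^b(A_1,A_2)}S,\label{ricci}\\
\cyc\,R_{A_1A_2}A_3=\cyc\big\{(D_{A_1}T^b)(A_2,A_3)+T^b(T^b(A_1,A_2),A_3)\big\},\label{bianchi}
\end{gather}
where $\cyc$ is the cyclic sum. Define
\[
\Psi(x,y,\bar z,\bar w)=\big((D_{\bar w}T)(x,y),z\big).
\]
Let $\theta(x)=\tr T_x$, and define a vector field $\xi$ and endomorphisms $\phi,\psi,B$ of $V$ by
\begin{gather*}
(x,\xi)=\theta(x),\qquad \phi=T_\xi,\qquad Bx=\sum_{r,s}\big(x,T(e_r,e_s)\big)\,T(e_r,e_s),\\
(\psi x,z)=(D_{\bar z}\theta)(x)=\sum_i\Psi(x,e_i,\bar e_i,\bar z).
\end{gather*}
In the notation of \cite{ZZ24}, $\theta=-\eta$ and $\xi=-\chi$. We use the following facts from \cite[Proposition 3.5, Lemma 4.1 and Lemma 3.2]{ZZ22}, rewritten in our normalization.

\begin{lemma}[Zhao--Zheng]\label{ZZ}
On any Hermitian manifold the following hold.
\begin{enumerate}
\item Condition \eqref{c1} is equivalent to $D_pT=0$ for all $p$. It implies the Jacobi identity $\cyc\,T(T(x,y),z)=0$.
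\item Condition \eqref{c2} is equivalent to
\begin{equation}\label{sym}
\Psi(x,y,\bar z,\bar w)=-\Psi(x,y,\bar w,\bar z)=\overline{\Psi(z,w,\bar x,\bar y)}.
\end{equation}
It implies that $\Ric(Q)=B-\phi-\phi^*+3\psi$.
\end{enumerate}
\end{lemma}

Now let $g=h/\rho$, where $h$ is a K\"ahler metric with Levi-Civita connection $\nabla^h$. Put $\vartheta=-\partial\log\rho$, and define $v$ by $(x,v)=\vartheta(x)$. Then
\[
v+\bar v=-\operatorname{grad}_h\rho,\qquad |v|^2=\frac{|d\rho|_h^2}{2\rho}.
\]
The Chern connection of $g$ is $\nabla^h+\vartheta\otimes\mathrm{Id}$, so
\begin{equation}\label{lck}
T(x,y)=\vartheta(x)y-\vartheta(y)x.
\end{equation}
Since $v$ is orthogonal to the values of $T$, \eqref{bis} gives
\begin{equation}\label{Dv}
D_xv=\nabla^h_xv+|v|^2x,\qquad D_{\bar x}v=\nabla^h_{\bar x}v.
\end{equation}
Finally, put
\[
\Omega(x,y,\bar z,\bar w)=(x,w)(y,z)-(y,w)(x,z).
\]
This tensor has the symmetries \eqref{sym}. If \eqref{lck} holds and $D_xv=fx$ for all $x$, with $f$ a real function, then $\Psi=f\Omega$.

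\begin{proposition}\label{excprop}
A Hermitian manifold $(N^m,g)$ with $m\geq2$ is exceptional if and only if it is pair symmetric, $T$ has the form \eqref{lck} for some $(1,0)$-form $\vartheta$, and $\Psi=f\Omega$ for some nowhere vanishing real function $f$. In this case $f$ is not constant on any open set, $\kappa=|\vartheta|^2-f$ is constant, and in Definition \ref{exc} one may take this $\kappa$ and $\rho=1/|f|$. With this choice,
\begin{equation}\label{normal}
|d\rho|_h^2=2(\kappa\rho+\varepsilon),\qquad \varepsilon=\operatorname{sign}f.
\end{equation}
\end{proposition}

\begin{proof}
Suppose that $g$ is exceptional. By \eqref{Dv} we have $D_{\bar x}v=0$ and $D_xv=fx$, where
\[
f=|v|^2-\kappa=\frac{|d\rho|_h^2-2\kappa\rho}{2\rho}\neq0.
\]
Hence $D_pT=0$ and $\Psi=f\Omega$, and $g$ is pair symmetric by Lemma \ref{ZZ}.

Conversely, let $v$ be dual to $\vartheta$. Since $\theta=(m-1)\vartheta$, the traces of $D_pT=0$ and $\Psi=f\Omega$ give $D_{\bar x}v=0$ and $D_xv=fx$. As $R_{xy}=0$, the Ricci identity for $v$ becomes $x(f)y-y(f)x=fT(x,y)$, so $\partial f=f\vartheta$. Also $\partial|v|^2=f\vartheta$, so $\kappa=|v|^2-f$ is constant. Put $\rho=1/|f|$. Then $\vartheta=-\partial\log\rho$, and therefore $h=\rho g$ has zero Chern torsion and is K\"ahler. Now \eqref{Dv} gives $\Hess_h\rho=\kappa h$, and $|d\rho|^2_h-2\kappa\rho=2\rho f=2\varepsilon$. If $f$ were constant on an open set, then $v$, and hence $f$, would vanish there.
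\end{proof}

\begin{remark}\label{sharp}
Neither \eqref{c1} nor \eqref{c2} alone forces a compact manifold to be BTP.

The Iwasawa manifold has a $\nabla^c$-parallel unitary frame in which $T(e_1,e_2)=e_3$ and $T_{e_3}=0$. By \eqref{bis} and the Jacobi identity, $D_pT=0$, so \eqref{c1} holds. But $(D_{\bar e_1}T)(e_1,e_2)=e_2$.

For \eqref{c2} we use locally conformally K\"ahler metrics with potential, in the sense of \cite{OV}. If $h$ has K\"ahler form $\sqrt{-1}\,\partial\bar\partial\rho$, then $\nabla^h_xv=-x$. So $g=h/\rho$ has $\Psi=(|v|^2-1)\Omega$ and satisfies \eqref{c2}. On $\mathbb C^m\setminus\{0\}$ with $m\geq2$, take $\rho=e^{u(s)}$, where $s=\log|z|^2$ and $u(s)=s+c\sin s$ with $c\neq0$ small. Then $g$ descends to the Hopf manifold defined by $z\mapsto e^\pi z$. It is not BTP, since $|v|^2=u'^2/(u'^2+u'')$ is not identically $1$.
\end{remark}

\section{Torsion and curvature of pair symmetric metrics}\label{TC}

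In \S\ref{TC}--\S\ref{ZERO} we assume that $g$ is pair symmetric. Then $R_{xy}=R_{\bar x\bar y}=0$, each $T_x$ is a derivation of the Lie bracket $T$, and $\psi$ is Hermitian. By \eqref{sym} we may view $\Psi$ as a Hermitian form $\Psi(\alpha,\bar\beta)$ on $\Lambda^2V$. The endomorphisms
\[
\delta_{p\bar q}=(D_{\bar q}T)(p,\cdot)
\]
satisfy $\delta_{p\bar q}^*=\delta_{q\bar p}$. Define an endomorphism $L_p$ of $\Lambda^2V$ by
\[
2L_p(x\wedge y)=T_px\wedge y+x\wedge T_py+p\wedge T(x,y).
\]
The first lemma shows that $T$ and $\Psi$ satisfy a closed system that does not involve the curvature.

\begin{lemma}\label{prolong}
We have
\begin{gather}
(D_p\Psi)(\alpha,\bar\beta)=\Psi(L_p\alpha,\bar\beta),\qquad (D_{\bar p}\Psi)(\alpha,\bar\beta)=\Psi(\alpha,\overline{L_p\beta}),\label{DPsi}\\
\big[R_{p\bar q}-\tfrac12\delta_{p\bar q},\,\psi\big]=D_{T^b(p,\bar q)}\psi.\label{Rpsi}
\end{gather}
\end{lemma}

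\begin{proof}
The Ricci identity gives $D^2_{\bar p,\bar y}T-D^2_{\bar y,\bar p}T=D_{\overline{T(p,y)}}T$. Fix $\beta$, and write $a(x,y)=\Psi(x\wedge y,\bar\beta)$ and $A(p,x,y)=(D_p\Psi)(x\wedge y,\bar\beta)$. By \eqref{sym}, the conjugate of the last identity is
\[
A(p,x,y)+A(y,p,x)=a(x,T(p,y)).
\]
Its cyclic permutations are
\[
A(x,y,p)+A(p,x,y)=a(T(p,x),y),\qquad A(y,p,x)+A(x,y,p)=-a(p,T(x,y)).
\]
Adding the first two equations and subtracting the third gives the first formula in \eqref{DPsi}. The second is its conjugate.

Differentiate \eqref{DPsi} once more. The term $\Psi(L_p\alpha,\overline{L_q\beta})$ occurs in both mixed derivatives, so
\[
(D^2_{p,\bar q}\Psi-D^2_{\bar q,p}\Psi)(\alpha,\bar\beta)=\Psi\big(\alpha,\overline{(D_{\bar p}L)_q\beta}\big)-\Psi\big((D_{\bar q}L)_p\alpha,\bar\beta\big).
\]
Here $2(D_{\bar q}L)_p(x\wedge y)=\delta_{p\bar q}x\wedge y+x\wedge\delta_{p\bar q}y+p\wedge(D_{\bar q}T)(x,y)$. Take $\alpha=x\wedge y$ and $\beta=z\wedge w$. The contributions of the third summands cancel, since
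\[
\Psi\big(x,y,\bar q,\overline{(D_{\bar p}T)(z,w)}\big)=\sum_r\Psi(x,y,\bar q,\bar e_r)\Psi(e_r,p,\bar z,\bar w)=\Psi\big(p,(D_{\bar q}T)(x,y),\bar z,\bar w\big).
\]
With $\delta=\delta_{p\bar q}$, what remains is
\[
\tfrac12\big\{\Psi(x,y,\overline{\delta^*z},\bar w)+\Psi(x,y,\bar z,\overline{\delta^*w})-\Psi(\delta x,y,\bar z,\bar w)-\Psi(x,\delta y,\bar z,\bar w)\big\}.
\]
Taking the trace over $y$ and $z$, we get $D^2_{p,\bar q}\psi-D^2_{\bar q,p}\psi=\frac12[\delta_{p\bar q},\psi]$. Now \eqref{Rpsi} follows from the Ricci identity.
\end{proof}

At each point, let $\fd\subseteq V$ be the span of the values of $T$, and let $\fa=\fd^\perp$. The dimensions of these spaces may vary from point to point, but we only differentiate tensor identities, so this causes no difficulty. The Jacobi identity gives $\theta(\fd)=0$, that is, $\xi\in\fa$. In particular $T_x^*\xi=0$ for all $x$, so
\begin{equation}\label{tbxi}
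T^b(x,\bar\xi)=-\phi^*x.
\end{equation}
Since $D_pT=0$, the definition of $\psi$ gives $D_p\xi=\psi p$ and $D_{\bar p}\xi=0$.

\begin{lemma}\label{ident}
For all $p,x,y\in V$ and $u\in\fd$ the following hold:
\begin{gather}
\delta_{p\bar\xi}=\psi T_p,\qquad D_p\phi=T_{\psi p},\qquad D_p\phi^*=\psi T_p,\label{i1}\\
(D_p\psi)x-(D_x\psi)p=\psi T(p,x),\label{codazzi}\\
(D_p\psi)u=\psi T(p,u),\qquad D_u\psi=0,\label{i3}\\
R_{p\bar\xi}=T_{\psi p}+\psi T_p-D_p\psi,\label{i4}\\
\big[T_{\psi p}+\tfrac12\psi T_p-D_p\psi,\,\psi\big]=-D_{\phi^*p}\psi,\label{i5}\\
(\phi^*-2\psi)T(x,y)=T\big((\phi^*-\psi)x,y\big)+T\big(x,(\phi^*-\psi)y\big),\label{i6}\\
\psi T(p,u)\in\fd.\label{i7}
\end{gather}
\end{lemma}

\begin{proof}
Apply $D_{\bar z}$ to $\theta(T(x,y))=0$ and use \eqref{sym}. This gives
\begin{equation}\label{psiT}
\big(\psi T(x,y),z\big)=\Psi(x,y,\bar z,\bar\xi),
\end{equation}
which is the first formula in \eqref{i1}. The second follows from $D_pT=0$ and $D_p\xi=\psi p$. For the third, $D_p\phi^*=(D_{\bar p}\phi)^*=\delta_{\xi\bar p}^*=\delta_{p\bar\xi}$. Equation \eqref{codazzi} is the Ricci identity for $\xi$ in the directions $p,x$.

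Apply $D_p$ to \eqref{psiT}. Since $D_p\bar\xi=0$, \eqref{DPsi} and the Jacobi identity give
\[
(D_p\psi)T(x,y)=\tfrac12\psi\big\{T(T_px,y)+T(x,T_py)+T_pT(x,y)\big\}=\psi T_pT(x,y).
\]
This is the first formula in \eqref{i3}, and the second then follows from \eqref{codazzi}.

The Ricci identity for $\xi$ in the directions $q,\bar x$ gives $R_{q\bar x}\xi=-(D_{\bar x}\psi)q-\psi T_x^*q$. By \eqref{c2},
\[
(q,R_{p\bar\xi}x)=(R_{\xi\bar p}q,x)=(R_{q\bar x}\xi,p)=\big(q,\,T(\psi p,x)-(D_x\psi)p\big).
\]
Together with \eqref{codazzi} this proves \eqref{i4}. Equation \eqref{i5} is \eqref{Rpsi} with $q=\xi$, in view of \eqref{tbxi}, \eqref{i1} and \eqref{i4}.

Next take the $(1,0)$-part of the Bianchi identity \eqref{bianchi} for the vectors $x,\bar\xi,y$. By \eqref{tb}, the three derivative terms contribute $\delta_{x\bar\xi}y$, $(D_{\bar\xi}T)(x,y)$ and $-\delta_{y\bar\xi}x$, each of which equals $\psi T(x,y)$. The quadratic terms are given by \eqref{tbxi}. Thus
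\[
R_{x\bar\xi}y-R_{y\bar\xi}x=3\psi T(x,y)+T(\phi^*x,y)+T(x,\phi^*y)-\phi^*T(x,y).
\]
By \eqref{i4} and \eqref{codazzi}, the left side equals $\psi T(x,y)+T(\psi x,y)+T(x,\psi y)$. This proves \eqref{i6}.

Finally, apply $D_p$ to \eqref{i6}. The right side stays in $\fd$, and by \eqref{i1} and \eqref{i3} the left side becomes $-\psi T_pT(x,y)$. This proves \eqref{i7}.
\end{proof}

We also need the derivative of the Jacobi identity in the direction $\bar w$:
\begin{equation}\label{cocycle}
\cyc_{x,y,p}\Big\{\Psi\big(T(x,y),p,\bar z,\bar w\big)+\big(T((D_{\bar w}T)(x,y),p),z\big)\Big\}=0.
\end{equation}
Define tensors $G$, $K$ and $F$ by
\begin{gather*}
\big(G(x,y),z\big)=\tr(\delta_{y\bar z}T_x)=\sum_i\Psi\big(y,T(x,e_i),\bar e_i,\bar z\big),\\
K(x,y)=\sum_{r,s}\Psi(x,y,\bar e_r,\bar e_s)\,T(e_r,e_s),\qquad Fx=(D_x\psi)\xi.
\end{gather*}
By \eqref{i3}, $F$ vanishes on $\fd$.

\begin{lemma}\label{herm}
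We have
\begin{gather}
2(D_p\psi)x=\psi T(p,x)+G(p,x)+G(x,p),\label{Gsym}\\
[\phi,\phi^*]=T_{\psi\xi}+\phi\psi-2\psi\phi.\label{comm}
\end{gather}
Moreover, the following four endomorphisms are Hermitian:
\[
\psi\phi,\qquad T_{\psi\xi}+\phi\psi,\qquad T_{\psi\xi}-F,\qquad 2F+B\psi.
\]
\end{lemma}

\begin{proof}
Equation \eqref{Gsym} is the trace of \eqref{DPsi}, and \eqref{comm} is \eqref{i6} with $x=\xi$. The endomorphism $\psi\phi=\delta_{\xi\bar\xi}$ is Hermitian, hence so is $T_{\psi\xi}+\phi\psi$ by \eqref{comm}. By \eqref{i4} and \eqref{codazzi}, $T_{\psi\xi}-F=R_{\xi\bar\xi}$, which is Hermitian.

For the last one, set $p=w=e_i$ in \eqref{cocycle} and sum over $i$. The three cyclic terms give $K(x,y)-\psi T(x,y)$, $G(y,x)+T(x,\psi y)$ and $-G(x,y)+T(\psi x,y)$. Hence
\[
G(x,y)-G(y,x)=K(x,y)-\psi T(x,y)+T(\psi x,y)+T(x,\psi y).
\]
By \eqref{psiT} and \eqref{sym} we have $K(\xi,x)=-B\psi x$. So \eqref{Gsym} and \eqref{comm} yield
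\[
2Fx=-\psi\phi x+2G(x,\xi)+\big(G(\xi,x)-G(x,\xi)\big)=2G(x,\xi)-B\psi x+[\phi,\phi^*]x.
\]
It remains to note that $(G(x,\xi),z)=\tr(T_z^*\psi T_x)$ is a Hermitian form in $x$ and $z$.
\end{proof}

\section{The derivative of the torsion $1$-form}\label{PSI}

The purpose of this section is to prove the following statement.

\begin{proposition}\label{key}
On a pair symmetric Hermitian manifold,
\[
\psi T(x,y)=T(\psi x,y)=T(x,\psi y),\qquad [D_p\psi,\psi]=[D_{\bar p}\psi,\psi]=0.
\]
\end{proposition}

We begin with two claims, which are proved at an arbitrary point.

\begin{claim}\label{cl1}
The endomorphism $\psi$ preserves $\fd$ and $\fa$, and $\phi(\fa)=0$.
\end{claim}

\begin{proof}
Let $\pi$ be the orthogonal projection onto $\fd$. By \eqref{i6}, $\phi^*-2\psi$ preserves $\fd$, so $\phi-2\psi$ preserves $\fa$. As $\phi$ takes values in $\fd$, this means that
\begin{equation}\label{phia}
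\phi a=2\pi\psi a\qquad (a\in\fa).
\end{equation}
It therefore suffices to prove that $Z=\phi(\fa)$ is zero. The endomorphism $\psi\phi$ is Hermitian and preserves $\fd$ by \eqref{i7}, so it preserves $\fa$. Thus $\psi(Z)\subseteq\fa$.

Take $z\in Z$, and put $a=\psi z\in\fa$ and $z'=\pi\psi a$. By \eqref{phia} we have $z'\in Z$, so $\psi z'\in\fa$. Both $z$ and $\phi^*z-2a$ lie in $\fd$, so \eqref{i3} and \eqref{i5} with $p=z$ give
\[
\big[T_a+\tfrac12\psi T_z,\,\psi\big]=-2D_a\psi.
\]
Apply this to $\xi$ and take the product with $z'$:
\[
\big(T(a,\psi\xi),z'\big)+\Big(\tfrac12T(z,\psi\xi)-T(a,\xi)-\tfrac12\psi T(z,\xi),\ \psi z'\Big)=-2(Fa,z').
\]
The second product vanishes, because its first entry lies in $\fd$ by \eqref{i7}. Hence
\[
(T_{\psi\xi}a,z')=2(Fa,z').
\]
On the other hand, $T_{\psi\xi}-F$ and $2F+B\psi$ are Hermitian by Lemma \ref{herm}. Both send $z'$ into $\fd$, since $Fz'=0$. As $a\in\fa$, it follows that
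\[
(T_{\psi\xi}a,z')=(Fa,z'),\qquad 2(Fa,z')+(B\psi a,z')=0.
\]
The last three equations give $(B\psi a,z')=0$. Now $B$ vanishes on $\fa$ and is positive definite on $\fd$, so $(Bz',z')=0$ and $z'=0$. Then $|a|^2=(z,\psi a)=(z,z')=0$.

We have shown that $\psi(Z)=0$. For any $a_0\in\fa$, \eqref{phia} now gives $|\phi a_0|^2=2(\psi a_0,\phi a_0)=2(a_0,\psi\phi a_0)=0$. So $Z=0$.
\end{proof}

By Claim \ref{cl1}, $\phi^*$ takes values in $\fd$. So \eqref{i3} turns \eqref{i5} into
\begin{equation}\label{star}
\big[T_{\psi p}+\tfrac12\psi T_p-D_p\psi,\,\psi\big]=0.
\end{equation}
In particular, if $\psi x=\beta x$ and $\psi y=\gamma y$ with $\beta\neq\gamma$, then
\begin{equation}\label{offdiag}
\big((D_p\psi)x,y\big)=\big(T(\psi p,x),y\big)+\tfrac{\gamma}{2}\big(T(p,x),y\big).
\end{equation}

\begin{claim}\label{cl2}
We have $[\phi,\psi]=[\phi,\phi^*]=0$, and
\begin{equation}\label{half}
2\psi T(x,y)=T(\psi x,y)+T(x,\psi y).
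\end{equation}
\end{claim}

\begin{proof}
Let $u,u'\in\fd$ be eigenvectors of $\psi$ with eigenvalues $\beta\neq\gamma$, and put
\[
s=(\phi u,u'),\quad s'=(\phi u',u),\quad \tau=(T_{\psi\xi}u,u'),\quad \tau'=(T_{\psi\xi}u',u).
\]
By Claim \ref{cl1}, to prove $[\phi,\psi]=0$ it suffices to show that $s=0$. By \eqref{i3}, $D_\xi\psi$ agrees with $\psi\phi$ on $\fd$. So \eqref{offdiag} with $p=\xi$ gives $2\tau=\gamma s$, and likewise $2\tau'=\beta s'$. Since $\psi\phi$ and $T_{\psi\xi}+\phi\psi$ are Hermitian,
\[
\gamma s=\beta\overline{s'},\qquad \tau+\beta s=\overline{\tau'}+\gamma\overline{s'}.
\]
The first of these gives $\tau=\overline{\tau'}$, so the second becomes $\beta s=\gamma\overline{s'}$. Hence $(\gamma^2-\beta^2)s=0$.

Next take $p=u$ in \eqref{star}, so that $D_p\psi=0$. Applying the result to $\xi$ and taking the product with $u'$, we get $(\beta+\frac\gamma2)(\tau-\gamma s)=0$, that is, $(2\beta+\gamma)\gamma s=0$. If $s\neq0$, then $\gamma=-\beta\neq0$ and $(2\beta+\gamma)\gamma=-\beta^2\neq0$, a contradiction. Thus $[\phi,\psi]=0$.

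Since $\psi\xi\in\fa$, the Jacobi identity gives $[\phi,T_{\psi\xi}]=T_{\phi\psi\xi}=0$. By \eqref{comm}, the Hermitian endomorphism $E=[\phi,\phi^*]$ therefore commutes with $\phi$. Then $\tr E^2=\tr([E,\phi]\phi^*)=0$, so $\phi$ is normal.

A diagonalizable endomorphism is a derivation exactly when its eigenvalues add under the bracket, and this property is preserved by complex conjugation of the eigenvalues. So $\phi^*$ is a derivation of $T$, as $\phi$ is. Now \eqref{i6} reduces to \eqref{half}.
\end{proof}

\begin{proof}[{\bf Proof of Proposition \ref{key}}]
At a given point, choose a unitary basis of common eigenvectors of $\psi$ and $\phi$. Let $w,x,y$ be basis vectors with $c=(T(w,x),y)\neq0$. Denote their eigenvalues for $\psi$ by $\alpha,\beta,\gamma$, and those for $\phi$ by $\phi_w,\phi_x,\phi_y$. Then $\phi_y=\phi_w+\phi_x$, and $2\gamma=\alpha+\beta$ by \eqref{half}. The first assertion of the proposition amounts to $\alpha=\beta$.

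Suppose that $\alpha\neq\beta$. Then $\gamma$ differs from both, and \eqref{offdiag} gives
\[
\big((D_w\psi)x,y\big)=(\alpha+\tfrac\gamma2)c,\qquad \big((D_x\psi)w,y\big)=-(\beta+\tfrac\gamma2)c.
\]
By \eqref{codazzi} the difference is $\gamma c$. So $\beta=-\alpha\neq0$, $\gamma=0$, and $((D_w\psi)x,y)=\alpha c\neq0$. By \eqref{i3}, $w$ does not lie in $\fd$. Since $\phi_ww=\phi w$ does, we get $\phi_w=0$ and $\phi_y=\phi_x$.

The identity $[\phi,\psi]=0$ holds on all of $M$, so we may differentiate it. By \eqref{i1},
\[
[T_{\psi w},\psi]+[\phi,D_w\psi]=0.
\]
Apply this to $x$ and take the product with $y$. The result is $\alpha(\beta-\gamma)c+(\phi_y-\phi_x)\alpha c=0$, that is, $\alpha^2c=0$. This contradiction proves the first assertion.

Thus every $T_p$ commutes with $\psi$, and \eqref{star} gives $[D_p\psi,\psi]=0$. Taking adjoints gives $[D_{\bar p}\psi,\psi]=0$.
\end{proof}

\section{The case of parallel torsion $1$-form}\label{ZERO}

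\begin{proposition}\label{zero}
A pair symmetric Hermitian manifold on which $\psi$ vanishes identically is BTP.
\end{proposition}

\begin{proof}
We use components in a unitary frame and sum over repeated indices. By \eqref{Gsym}, the tensor $G^j_{rs}=\Psi_{sa\bar k\bar j}T^a_{rk}$ is skew-symmetric in $r,s$. Put
\[
\cX_{ijk\bar a\bar b}=T^r_{ij}\Psi_{rk\bar a\bar b},\qquad \cY_{ijk\bar a\bar b}=\Psi_{ij\bar r\bar b}T^a_{kr}.
\]
Both tensors are skew-symmetric in $i,j$, and $\cX$ is skew-symmetric in $a,b$. Equation \eqref{cocycle} says that $\cyc\cX=\cyc\cY$, where the cyclic sums are over $i,j,k$. Hence $\cyc\cY$ is skew-symmetric in $a,b$ too. We compute $\nu=\frac13|\cyc\cX|^2$ in two ways, the second time by pairing $\cyc\cY$ with the tensor obtained from it by interchanging $a$ and $b$:
\begin{align}
\nu&=|\cX|^2+2\,\cX_{ijk\bar a\bar b}\overline{\cX_{jki\bar a\bar b}},\label{nu1}\\
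-\nu&=\cY_{ijk\bar a\bar b}\overline{\cY_{ijk\bar b\bar a}}+2\,\cY_{ijk\bar a\bar b}\overline{\cY_{jki\bar b\bar a}}.\label{nu2}
\end{align}
Let $\Gamma_{ij\bar k\bar\ell}=\Psi_{ij\bar a\bar b}\Psi_{ab\bar k\bar\ell}$ and $\sigma=T^r_{ij}\overline{T^s_{kj}}\,\Gamma_{rk\bar s\bar i}$. Using \eqref{sym}, we find
\begin{align*}
\cX_{ijk\bar a\bar b}\overline{\cX_{jki\bar a\bar b}}&=T^r_{ij}\overline{T^s_{jk}}\,\Gamma_{rk\bar s\bar i}=-\sigma,\\
\cY_{ijk\bar a\bar b}\overline{\cY_{ijk\bar b\bar a}}&=T^a_{kr}\overline{T^b_{ks}}\,\Gamma_{sa\bar r\bar b}=T^a_{rk}\overline{T^b_{sk}}\,\Gamma_{as\bar b\bar r}=\sigma,\\
\cY_{ijk\bar a\bar b}\overline{\cY_{jki\bar b\bar a}}&=\big(\Psi_{sa\bar j\bar k}T^a_{kr}\big)\big(\Psi_{ij\bar r\bar b}\overline{T^b_{is}}\big)=-G^j_{rs}\overline{G^j_{sr}}=|G|^2.
\end{align*}
So \eqref{nu1} and \eqref{nu2} read $\nu=|\cX|^2-2\sigma$ and $-\nu=\sigma+2|G|^2$. Eliminating $\sigma$ gives
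\[
\nu+|\cX|^2+4|G|^2=0.
\]
Therefore $\cX=0$ on $M$. This says that $\Psi$ vanishes when one of its first two arguments is a value of $T$, so $D\Psi=0$ by \eqref{DPsi}. Differentiating $\cX=0$ in the direction $\bar e_\ell$ now gives $\Psi_{ij\bar r\bar\ell}\Psi_{rk\bar a\bar b}=0$. Set $\ell=k$, $a=i$, $b=j$ and sum to get $|\Psi|^2=0$. Hence $DT=0$.
\end{proof}

\section{The splitting of pair symmetric manifolds}\label{SPLIT}

We will use the following form of the de Rham theorem. Suppose that $V=\bigoplus V_j$ is an orthogonal $D$-parallel decomposition with $T(V_i,V_j)=0$ for $i\neq j$ and $T(V_j,V_j)\subseteq V_j$. By \eqref{tb}, $T^b$ splits in the same way. So the real distributions underlying the $V_j$ are parallel for the Levi-Civita connection $D-\frac12T^b$, and the complex structure of each is parallel along the others. Thus $M$ is locally a product of Hermitian manifolds, and globally so if it is complete and simply connected. The Bismut connection of a product is the product connection, so a product is pair symmetric if and only if all its factors are.

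\begin{proof}[{\bf Proof of Theorem \ref{local}}]
The products in the statement are pair symmetric by Lemma \ref{ZZ} and Proposition \ref{excprop}, and they are BTP only if $k=0$. Conversely, assume that $g$ is pair symmetric. We first split the metric near a generic point, and then extend the splitting to all of $M$.

\vspace{0.15cm}
\noindent{\bf Step 1.} The rank of $\psi$ and the number of its distinct eigenvalues are lower semicontinuous. So both are constant near some point $o$. Near $o$ we have a smooth orthogonal decomposition
\begin{equation}\label{dec}
V=V_0\oplus V_1\oplus\cdots\oplus V_k,
\end{equation}
where $V_0=\ker\psi$, and $V_j$ for $j\geq1$ is the eigenbundle of a nowhere vanishing eigenvalue $\lambda_j$. Let $m_j$ be the rank of $V_j$. By Proposition \ref{key}, $T$ splits along \eqref{dec}, and the derivatives of $\psi$ preserve each summand. Differentiating the equation $\psi x=\lambda_jx$ for a section $x$ of $V_j$, with $\lambda_0=0$, shows that each summand is $D$-parallel. So near $o$ the manifold is a product.

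The factor tangent to $V_0$ is BTP by Proposition \ref{zero}. On the factor tangent to $V_j$ with $j\geq1$, equation \eqref{codazzi} reads $\lambda_jT(x,y)=x(\lambda_j)y-y(\lambda_j)x$. Thus $T$ has the form \eqref{lck} there, with $\vartheta_j=\partial\log|\lambda_j|$, and $\theta=(m_j-1)\vartheta_j$. Since $\lambda_j\neq0$, we have $m_j\geq2$, and the definition of $\psi$ gives $(D_{\bar w}\vartheta_j)(x)=f_j\,(x,w)$ with $f_j=\lambda_j/(m_j-1)$. Writing $x_j$ for the component of $x$ in $V_j$, we conclude that at $o$
\begin{equation}\label{form}
T(x,y)=T_0(x_0,y_0)+\sum_{j=1}^k\big(\vartheta_j(x_j)y_j-\vartheta_j(y_j)x_j\big),\qquad \Psi=\sum_{j=1}^kf_j\Omega_j.
\end{equation}
Here $T_0$ is a skew-symmetric bracket on $V_0$, $\Omega_j$ is the tensor $\Omega$ of $V_j$, and all $f_j$ are nonzero.

\vspace{0.15cm}
\noindent{\bf Step 2.} Take any smooth path starting at $o$, trivialize $V$ along it by $D$-parallel transport, and let $p$ be the $(1,0)$-part of the velocity. By Lemmas \ref{ZZ} and \ref{prolong}, the pair $(T,\Psi)$ solves the ordinary differential equation
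\[
\big(\dot T(x,y),z\big)=\Psi(x,y,\bar z,\bar p),\qquad \dot\Psi(\alpha,\bar\beta)=\Psi(L_p\alpha,\bar\beta)+\Psi(\alpha,\overline{L_p\beta}).
\]
For the fixed decomposition \eqref{dec} at $o$, the pairs of the form \eqref{form}, with arbitrary $T_0$, $\vartheta_j$ and real $f_j$, make up a real linear subspace. For such a pair, the definition of $L_p$ gives $\Psi(L_p\alpha,\bar\beta)=\sum_j\vartheta_j(p_j)f_j\Omega_j(\alpha,\bar\beta)$. So the equation is tangent to this subspace, and restricts to
\[
\dot T_0=0,\qquad \dot\vartheta_j=f_j\,(\,\cdot\,,p_j),\qquad \dot f_j=2\operatorname{Re}\big(\vartheta_j(p_j)\big)f_j.
\]
By uniqueness of solutions, \eqref{form} holds along the whole path for the transported decomposition. The last equation is linear in $f_j$, so the $f_j$ never vanish.

A decomposition for which \eqref{form} holds with all $f_j\neq0$ is unique up to the order of $V_1,\dots,V_k$. Indeed, the orthogonal complement of the kernel of the Hermitian form $\Psi$ is $\bigoplus_{j\geq1}\Lambda^2V_j$, and each decomposable bivector in this space lies in a single summand. Hence the restricted holonomy group of $D$ at $o$ permutes the $V_j$. Being connected, it preserves each of them.

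So \eqref{dec} extends to a $D$-parallel decomposition on the universal cover of $M$, and \eqref{form} holds everywhere with all $f_j\neq0$. The metric is therefore locally a product. The factor tangent to $V_0$ has $\Psi=0$ and is BTP, and the others are exceptional by Proposition \ref{excprop}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{complete}}]
The metrics \eqref{model} are complete and exceptional, so the listed products are complete and pair symmetric. Conversely, by the preceding proof, the universal cover of a complete pair symmetric manifold is the product of a BTP manifold and of complete exceptional manifolds. Let $(N^m,g)$ be one of the latter, and choose $\rho=1/|f|$ and $h=\rho g$ as in Proposition \ref{excprop}. By \eqref{normal},
\[
|d\sqrt\rho\,|_g^2=\tfrac12(\kappa\rho+\varepsilon).
\]

Suppose that $\varepsilon=1$. Choose a point where $d\rho\neq0$, and let $\rho_0$ be the value of $\rho$ there. On the set $\{\rho\leq\rho_0\}$, the right side is at least $\frac12\min\{1,1+\kappa\rho_0\}>0$. By completeness, the unit speed curve of steepest descent of $\rho$ from this point exists for all positive time. Along it $\sqrt\rho$ decreases at a rate bounded away from zero, which contradicts $\rho>0$.

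Hence $\varepsilon=-1$, so $\kappa>0$ and $\rho\geq1/\kappa$. It follows that $h$ is complete. By Tashiro's theorem \cite{Ta}, a complete Riemannian manifold carrying a function whose Hessian is a nonzero constant multiple of the metric is Euclidean. As $h$ is K\"ahler, $(N,h)$ is the flat $\mathbb C^m$. Placing the origin at the minimum of $\rho$, we get $\rho=\frac1\kappa+\frac\kappa2|z|^2$ from \eqref{normal}. After a dilation of the coordinates, $g=\frac2\kappa g_m$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{compact}}]
BTP metrics satisfy \eqref{c1} and \eqref{c2} by Lemma \ref{ZZ}. Conversely, let $g$ be complete, pair symmetric and of finite volume, and suppose that $k\geq1$ in Theorem \ref{complete}. We have just seen that $f_j<0$ on each exceptional factor, so $|\vartheta_j|^2=\kappa_j+f_j$ is bounded. Since $|\xi|$ is constant on $M_0$, the real vector field $\xi+\bar\xi$ on $M$ is bounded, and its flow is complete. The torsion of $D$ is skew-symmetric, so divergences may be computed with $D$, and
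\begin{equation}\label{div}
\operatorname{div}(\xi+\bar\xi)=2\tr\psi=2\sum_{j=1}^km_j(m_j-1)f_j.
\end{equation}
This is negative everywhere. The time one map of the flow is then a diffeomorphism of $M$ whose Jacobian is everywhere less than $1$, which is impossible when the volume is finite. So $k=0$ and $g$ is BTP.
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{criteria}}]
If $g$ is BTP, then $\psi=0$, and all five conditions follow from Lemma \ref{ZZ} and \eqref{div}. Here we use that $B\xi=\phi\xi=\phi^*\xi=0$, and that $g$ is Gauduchon exactly when its Lee form, a constant multiple of $\theta+\bar\theta$, is coclosed.

Conversely, suppose that $k\geq1$ in Theorem \ref{local}. Then $\Psi$ vanishes nowhere, which proves the last assertion. On an exceptional factor of dimension $m$ we have $\xi=(m-1)v$, $\psi=(m-1)f\,\mathrm{Id}$ and $|v|^2=f+\kappa$. Therefore
\begin{gather*}
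|T|^2=\tr B=2(m-1)(f+\kappa),\qquad |\theta|^2=\tr\phi=(m-1)^2(f+\kappa),\\
\tr\psi=m(m-1)f,\qquad \tr\Ric(Q)=(m-1)(m+4)f+\text{const},
\end{gather*}
where the last formula comes from Lemma \ref{ZZ}. On $M$, each of these four functions is the sum of the corresponding functions on the factors. By Proposition \ref{excprop}, none of them is constant on an open set. Since $|T^b|$ is a constant multiple of $|T|$, this rules out (1), (3), (4) and (5). Finally, $\Ric(Q)\xi=3\psi\xi$ has the component $3(m-1)^2fv$ along an exceptional factor. As $\partial f=f\vartheta$, this vanishes on no open set, which rules out (2).
\end{proof}

\end{document}
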